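\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}[1]{\widehat{#1^\ast}}
\newcommand{\Cl}[1]{\mathcal{#1}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Cay}{\operatorname{Cay}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Recurrence of complete bifix decodings]{Recurrence of complete bifix decodings and the Sch\"utzenberger group under eventual conjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20M05, 68Q70, 20E18, 37B10}
\keywords{Complete bifix decoding, free profinite monoid, Sch\"utzenberger group, subshift, eventual conjugacy, flow equivalence}

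\begin{abstract}
We determine exactly when the decoding of a recurrent language by a thin complete bifix code is recurrent: its maximal recurrent sublanguages correspond to the orbits of a finite permutation group. This contains Costa's theorems on charged codes. We also characterize the uniformly recurrent languages all of whose complete bifix decodings are uniformly recurrent. As an application, the Sch\"utzenberger group of an irreducible subshift is invariant under eventual flow equivalence whenever it is finitely generated. Without finite generation, even the previously announced invariance under eventual conjugacy fails. In particular, there are eventually conjugate minimal subshifts that are not flow equivalent.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about what becomes of a symbolic dynamical system when it is decoded by a bifix code, and about what free profinite monoids can tell of the result. Background on these three subjects may be found in the books \cite{LM}, \cite{BPR} and \cite{ACKP}, respectively. Precise definitions are left for the next sections.

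Let $F\subseteq A^*$ be the language of an irreducible subshift $\Cl S$, and let $X$ be an $F$-complete bifix code. The set $F\cap X^*$, read over the alphabet $X$, is a \emph{complete bifix decoding} of $F$. The choice $X=F\cap A^n$ gives the language of the higher power $\Cl S^n$, and already shows that recurrence may be lost. Building on \cite{BDPRR}, Berth\'e et al.\ proved that uniform recurrence is kept when $F$ is dendric~\cite{MBD}. Costa proved that uniform recurrence, and also recurrence, is kept when $X$ is finite and \emph{$F$-charged} \cite[Theorems 4.5 and 4.6]{Costa}. This means that $X=Z\cap F$ for a rational complete bifix code $Z$ whose group is fully covered by the Sch\"utzenberger group $G(\Cl S)$, a maximal subgroup of the free profinite monoid. Decodings by group codes are further studied in~\cite{ACG2}.

We replace these sufficient conditions by a necessary and sufficient one. To every $F$-thin $F$-complete bifix code $X$, finite or not, we attach a finite permutation group. Its orbits are in bijection with the maximal recurrent sublanguages of $F\cap X^*$, and these are uniformly recurrent if $F$ is (Theorem~\ref{t:main}). When $X$ comes from a rational code, the group is an image of $G(\Cl S)$, and so the decoding is recurrent precisely when $G(\Cl S)$ acts transitively (Corollary~\ref{c:profinite}). This is strictly weaker than being charged. The idea of following permutations along returns to a word is not new. It underlies the minimality criterion of Berth\'e, Goulet-Ouellet, Nyberg-Brodda, Perrin and Petersen for skew products of a minimal subshift with a finite group \cite[Theorem 6.1]{BGNPP}, which is the setting of group codes. Related arguments appear for bounded speedups \cite{AAO} and permutative lifts~\cite{KJ}.

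We then find the exact class of uniformly recurrent languages for which \emph{every} complete bifix decoding is uniformly recurrent: it consists of those in which all generalized extension graphs of the empty word are connected (Theorem~\ref{t:graphs}). The class contains all uniformly recurrent connected languages, and membership in it cannot be tested with group codes alone.

Our last topic is eventual conjugacy. As an application of his decoding theorems, Costa stated that $G(\Cl S)$ is an invariant of eventual conjugacy of irreducible subshifts \cite[Theorem 10.10]{Costa}.\footnote{All references to \cite{Costa} are to the arXiv version of August 2022. We believe that a later version, which we could not consult, claims the invariance only for the maximal pronilpotent quotient of $G(\Cl S)$. Nothing here conflicts with that weaker statement.} The proof contains an error (Remark~\ref{r:error}). We prove the invariance when $G(\Cl S)$ is finitely generated, assuming only that infinitely many prime powers of the two systems are flow equivalent (Theorem~\ref{t:fg}). This covers all minimal subshifts of non-superlinear complexity. In general the statement is false: we construct infinitely many minimal subshifts whose $n$-th powers are conjugate for every $n\geq2$, and whose Sch\"utzenberger groups have arbitrarily prescribed nonabelian simple quotients (Theorem~\ref{t:counter}). Along a subsequence, their complexity stays below any given superlinear function, so the complexity hypothesis is sharp.

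Since $G(\Cl S)$ is a flow invariant~\cite{CS}, these subshifts are eventually conjugate without being flow equivalent. The question of whether this can happen for irreducible subshifts is raised in the introduction of \cite{Costa}; see also \cite[Question 7.4]{SS}. Boyle \cite{Boyle} proved that it cannot happen for subshifts of finite type, gave nonexpansive examples, and noted that he had no example among subshifts.

\section{Subshifts and free profinite monoids}

The alphabet $A$ is always finite. A code, when viewed as an alphabet, may be infinite.

\subsection{Subshifts}

A language $F$ is \emph{recurrent} if it is closed under taking factors, contains a nonempty word, and for all $u,v\in F$ contains a word $uwv$. It is \emph{uniformly recurrent} if, moreover, each of its words occurs in all its sufficiently long words. Over $A$, these are the languages of blocks of the \emph{irreducible} and of the \emph{minimal} subshifts of $A^\ZZ$, respectively. We write $\sigma$ for the shift map, $x_{[i,j)}$ for $x_i\cdots x_{j-1}$, and $p_{\Cl S}(n)$ for the number of blocks of length $n$ of a subshift~$\Cl S$.

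The higher power $\Cl S^n$ is conjugate to the system $(\Cl S,\sigma^n)$. Subshifts $\Cl S$ and $\Cl T$ are \emph{eventually conjugate} if $\Cl S^n$ and $\Cl T^n$ are conjugate for all large $n$. They are \emph{flow equivalent} if some homeomorphism between their mapping tori maps orbits onto orbits, preserving their orientation.

\subsection{Free profinite monoids}

Let $\F A$ be the free profinite monoid over $A$. It is a compact metric monoid, whose elements are called \emph{pseudowords}. The words form a dense set of isolated points, and the other pseudowords are called \emph{infinite}. The following standard facts are collected, with references, in \cite[Sections 2, 3 and 6]{Costa}; see also~\cite{ACKP}.

\begin{enumerate}
\item[(P1)] The monoid $\F A$ is \emph{stable}: a prefix (suffix) of $u$ that is $\J$-equivalent to $u$ is $\R$-equivalent ($\Cl L$-equivalent) to $u$.
\item[(P2)] If $w_n\to uv$, then there are factorizations $w_n=u_nv_n$ with $u_n\to u$ and $v_n\to v$.
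\item[(P3)] If $F\subseteq A^*$ is recurrent, then $\overline F$ is closed under taking factors. The elements of $\overline F$ having all elements of $\overline F$ as factors form a regular $\J$-class $J_A(F)$.
\item[(P4)] If $F$ is uniformly recurrent, then an infinite pseudoword lies in $J_A(F)$ if and only if all its finite factors lie in $F$.
\end{enumerate}

If $F$ is the language of the irreducible subshift $\Cl S$, then the maximal subgroups of $J_A(F)$ are isomorphic to a single profinite group $G(\Cl S)$, the \emph{Sch\"utzenberger group} of $\Cl S$. If $H$ is one of them, with identity $e$, then (P1) and (P3) give
\begin{equation}\label{eq:H}
H=e\F Ae\cap\overline F.
\end{equation}

\begin{Thm}[Costa and Steinberg \cite{CS}]\label{t:flow}
Flow equivalent irreducible subshifts, and in particular conjugate ones, have isomorphic Sch\"utzenberger groups.
\end{Thm}

\section{Codes}\label{s:codes}

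\subsection{Complete codes and their parses}

A \emph{bifix code} is a nonempty set $X\subseteq A^+$ in which no word is a proper prefix or a proper suffix of another. If two of the words $u$, $v$, $uv$ lie in $X^*$, then so does the third.

Let $F\subseteq A^*$ be recurrent. A bifix code $X\subseteq F$ is \emph{$F$-complete} if each word of $F$ is a prefix of a word of $X^*$ and a suffix of a word of $X^*$. Call a word of $F$ \emph{wide} if it is not a factor of any word of $X$. The code is \emph{$F$-thin} if wide words exist. For uniformly recurrent $F$, this just means that $X$ is finite. If $Z$ is a rational complete (that is, $A^*$-complete) bifix code, then $Z\cap F$ is $F$-thin and $F$-complete \cite[Theorems 4.2.2 and 4.2.11]{BDPRR}.

In this section, $X$ is an $F$-thin $F$-complete bifix code. The \emph{positions} of a word $w\in F$ are its cutting points $0,1,\dots,|w|$. Declare two positions equivalent if the factor between them lies in $X^*$. As $X$ is bifix, this is an equivalence relation. We call its classes the \emph{parses} of $w$, and denote their set by $\Pi(w)$. They correspond to the parses of \cite{BDPRR}, from where the next lemma essentially comes.

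\begin{Lemma}\label{l:parses}
Given an occurrence of a wide word $v$ in $w\in F$, restriction to that occurrence is a bijection $\Pi(w)\to\Pi(v)$.
\end{Lemma}

\begin{proof}
We only have to check that every parse of $w$ meets the occurrence. Let $i$ be a position to its left. The suffix of $w$ starting at $i$ is a prefix of a product of words of $X$. None of these words contains $v$, so one of them ends at a position of the occurrence. That position is equivalent to $i$. Positions to the right are treated dually.
\end{proof}

Any two wide words occur in a common word of $F$. Hence all wide words have the same number $d_F(X)$ of parses, the \emph{$F$-degree} of~$X$.

\subsection{The monodromy group}

Let $v$ be wide. A word $vuv\in F$ induces a permutation of $\Pi(v)$: extend a parse of the prefix $v$ to $vuv$, and restrict it to the suffix $v$. Let $\Sigma(v)$ be the nonempty set of permutations so obtained. If $v$ occurs in $w\in F$, and $\Pi(w)$ is identified with $\Pi(v)$ through that occurrence, then $\Sigma(w)\subseteq\Sigma(v)$.

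Say that $v$ is \emph{tight} if $|\Sigma(v)|$ is minimum among wide words. In that case, each $w\in F$ containing $v$ is tight, and $\Sigma(w)=\Sigma(v)$ through any occurrence of~$v$.

\begin{Lemma}
If $v$ is tight, then $\Sigma(v)$ is a group. Up to equivalence of permutation groups, it does not depend on $v$.
\end{Lemma}

\begin{proof}
Let $\pi,\pi'\in\Sigma(v)$, and let $w=vuv\in F$ induce $\pi$. Identify $\Pi(w)$ with $\Pi(v)$ through the suffix $v$. Some word $wu'w\in F$ induces $\pi'$ on $\Pi(w)$. Seen as a word of $vA^*v$, it induces $\pi$ followed by $\pi'$. Thus the finite set $\Sigma(v)$ is closed under composition. The second assertion holds because two tight words occur in a common word of $F$.
\end{proof}

We call this permutation group of degree $d_F(X)$ the \emph{monodromy group} of $X$ over $F$, and denote it by $\Mon_F(X)$.

Suppose now that $X=Z\cap F$, where $Z$ is a rational complete bifix code. The minimal automaton of $Z^*$ is complete and strongly connected, and its initial state $\iota$ is its only final state. The action of $A^*$ on its states extends continuously to $\F A$. For $w\in\F A$, put
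\[
I(w)=\{\iota\cdot s\mid s\in\F A\text{ is a suffix of }w\}.
\]

\begin{Prop}\label{p:action}
Let $H$ be a maximal subgroup of $J_A(F)$, with identity $e$. Then $H$ permutes $I(e)$, and the resulting permutation group is equivalent to $\Mon_F(X)$.
\end{Prop}

\begin{proof}
Let $s$ and $ts$ be suffixes of $w\in F$. If $t\in X^*$, then $\iota\cdot ts=\iota\cdot s$. Conversely, if these states are equal, choose a word $r$ with $sr\in Z^*$. Then $tsr\in Z^*$, whence $t\in Z^*\cap F\subseteq X^*$. We may therefore identify $\Pi(w)$ with $I(w)$. When $w=pvr$ with $v$ wide, the bijection $\Pi(v)\to\Pi(w)$ becomes $q\mapsto q\cdot r$. In particular, $vuv\in F$ induces the permutation $q\mapsto q\cdot uv$ of $I(v)$.

Fix a tight word $v$, and write $e=pvr$ with $p,r\in\F A$. By (P2), there are words $w_n=p_nvr_n\in F$ with $p_n\to p$ and $r_n\to r$. By (P2) and compactness, $I(w_n)=I(e)$ for large $n$. Discarding finitely many terms, we assume that this holds for all $n$, and that $r_n$ acts like $r$. The bijection $q\mapsto q\cdot r$ from $I(v)$ to $I(e)$ then carries $\Sigma(v)$ to a group $\Sigma$ which equals $\Sigma(w_n)$ for every~$n$.

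Let $\pi\in\Sigma$ be induced by $w_nu_nw_n\in F$, and let $u$ be an accumulation point of $(u_n)$. Then $\pi$ is the action of $ue$ on $I(e)$. As $\pi$ is onto, the idempotent $e$ fixes $I(e)$ pointwise. Hence $\pi$ is the action of $eue$, which lies in $H$ by~\eqref{eq:H}.

Conversely, let $h\in H$. The factor $v(rhp)v$ of $ehe=h$ lies in $\overline F$, so by (P2) it is a limit of words $vu_nv\in F$ with $u_n\to rhp$. Thus $rhpv$ acts on $I(v)$ as an element of $\Sigma(v)$. Since $(q\cdot r)\cdot h=(q\cdot rhpv)\cdot r$, the pseudoword $h$ acts on $I(e)$ as an element of~$\Sigma$.
\end{proof}

\section{Decoding of languages}

From now on, a \emph{complete bifix decoding} of a recurrent language $F$ is a language $F\cap X^*$, over the alphabet $X$, where $X$ is an $F$-thin $F$-complete bifix code. Its \emph{components} are its maximal sublanguages that are recurrent over $X$. Our first main result is the following.

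\begin{Thm}\label{t:main}
Let $F$ be recurrent, and let $X$ be an $F$-thin $F$-complete bifix code.
\begin{enumerate}
\item The decoding $F\cap X^*$ is the union of its components, and these are in bijection with the orbits of $\Mon_F(X)$. In particular, there are at most $d_F(X)$ of them.
\item If $F$ is uniformly recurrent, then so is each component.
\end{enumerate}
Hence the decoding of a (uniformly) recurrent language $F$ by $X$ is (uniformly) recurrent if and only if $\Mon_F(X)$ is transitive.
\end{Thm}

The proof is in Section~\ref{s:main}. To compare with \cite{Costa}, let $Z$ be a rational complete bifix code, and let $\eta\colon\F A\to M$ extend the syntactic homomorphism of $Z^*$. The code $Z$ is \emph{$F$-charged} if $\eta$ maps the maximal subgroups of $J_A(F)$ onto maximal subgroups of the minimum ideal of $M$.

\begin{Cor}\label{c:profinite}
Let $F$ be (uniformly) recurrent, let $Z$ be a rational complete bifix code, and let $H$ be a maximal subgroup of $J_A(F)$, with identity $e$. Then $F\cap Z^*$ is (uniformly) recurrent over $Z\cap F$ if and only if $H$ is transitive on $I(e)$. This is the case whenever $Z$ is $F$-charged, whether or not $Z\cap F$ is finite.
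\end{Cor}

\begin{proof}
The equivalence follows from Theorem~\ref{t:main} and Proposition~\ref{p:action}. If $Z$ is $F$-charged, then $\eta(H)=\eta(e)M\eta(e)$. Given $q,q'\in I(e)$, take a word $m$ with $q\cdot m=q'$. Then $q\cdot eme=q'$, and $eme$ acts like an element of $H$.
\end{proof}

A recurrent decoding need not come from any charged code.

\begin{Example}
Let $F$ be the set of factors of $u^*$, where $u=ab\,aab\,aab$, and let $F'\supseteq F$ be the set of factors of $\{ab,aab\}^*$. The bifix code $X=\{aa,aba,bab,baab\}$ is both $F$-complete and $F'$-complete. Hence $Z\cap F'=X$ for every bifix code $Z\supseteq X$.

One such code is $ab^*a\cup ba^*b$, in whose automaton $a$ and $b$ act as the transpositions $(1\,2)$ and $(1\,3)$, and $u$ acts as a $3$-cycle. Since $u$ is primitive, $\Mon_F(X)$ is generated by that cycle. So $F\cap X^*$ is uniformly recurrent. The same automaton shows that, for $w=u^{n!}$ with $n$ large, the word $w\,aab\,w\in F'$ induces a transposition of $\Pi(w)$.

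Suppose that $X=Z\cap F$ with $Z$ being $F$-charged, and let $e=\lim u^{n!}$. In the automaton of $Z^*$, the word $m=aab\,w$ acts as a transposition on $\Pi(w)=I(w)=I(e)$. So does $eme$, and $\eta(eme)\in\eta(H)$. This contradicts Proposition~\ref{p:action}.
\end{Example}

We now let the code vary. For $m\geq1$, let $\Cl E_m(F)$ be the bipartite graph formed by a left and a right copy of $F\cap A^m$, in which a left vertex $u$ is joined to a right vertex $u'$ when $uu'\in F$. It is a generalized extension graph of the empty word, in the sense of~\cite{Tree}.

\begin{Thm}\label{t:graphs}
Let $F$ be uniformly recurrent. The supremum of the number of components of a complete bifix decoding of $F$ equals the supremum, over $m$, of the number of connected components of $\Cl E_m(F)$. In particular, all complete bifix decodings of $F$ are uniformly recurrent if and only if all graphs $\Cl E_m(F)$ are connected.
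\end{Thm}

The proof is in Section~\ref{s:graphs}. Recall that $F$ is \emph{connected} if, for each $w\in F$, the bipartite graph whose edges are the pairs of letters $(a,b)$ with $awb\in F$ is connected. It is \emph{dendric} if all these graphs are trees.

\begin{Cor}
Every complete bifix decoding of a uniformly recurrent connected language is uniformly recurrent.
\end{Cor}

\begin{proof}
Let $\chi$ be a function on the subshift of such a language $F$. Say that an interval \emph{determines} $\chi$ if $\chi(x)$ depends only on the coordinates of $x$ in it. We claim that if $[i,j)$ and $[i',j')$ determine $\chi$, with $i\leq i'\leq j\leq j'$, then so does $[i',j)$.

We use induction on $(i'-i)+(j'-j)$, and may assume that both terms are positive. As $[i,j'-1)$ and $[i+1,j')$ determine $\chi$ and $F$ is connected, $[i+1,j'-1)$ determines $\chi$. The induction hypothesis, applied to $[i,j)$ and this interval, gives $[i+1,j)$. Applied to the latter and $[i',j')$, it proves the claim.

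Now let $\chi(x)$ be the connected component of the edge $(x_{[-m,0)},x_{[0,m)})$ of $\Cl E_m(F)$. Both $[-m,0)$ and $[0,m)$ determine $\chi$. So $\chi$ is constant, and Theorem~\ref{t:graphs} applies.
\end{proof}

For dendric languages, every complete bifix decoding is a decoding by a group code \cite[Theorem 5.4]{ACG2}. In general, group codes do not suffice to detect the loss of recurrence.

\begin{Example}
Let $F$ be the language of the primitive substitution $0\mapsto012$, $1\mapsto0122$, $2\mapsto0121012$. All group codes are $F$-charged \cite[Example 3.14]{Costa}. However, $0$ is always followed by $12$, and $12$ is always preceded by $0$. Thus $\Cl E_2(F)$ is disconnected, and some complete bifix decoding of $F$ is not recurrent.
\end{Example}

\begin{Rmk}
Theorem~\ref{t:graphs} does not extend to recurrent languages. Let $F$ consist of the binary words in which any two occurrences of $1$ are at even distance. Each $\Cl E_m(F)$ is connected through the vertices $0^m$, but the decoding by $\{00,01,10\}$ is not recurrent.
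\end{Rmk}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Fix a tight word $v$. If $w\in F$ contains $v$, the \emph{type} of a parse of $w$ is the $\Sigma(v)$-orbit of its restriction to an occurrence of $v$. This does not depend on the occurrence. Indeed, after extending $w$ to a word $wuv\in F$, the restriction to any occurrence inside $w$ is sent to the restriction to the final $v$ by an element of $\Sigma(v)$. Types are clearly preserved when $w$ is extended.

A word is \emph{read along} a parse if it is the factor between two, possibly equal, positions of that parse. For each orbit $O$, let $F_O$ be the set of words read along some parse of type $O$ of some word of $F$ containing $v$. It is a subset of $F\cap X^*$, closed under taking factors over $X$.

\begin{Lemma}\label{l:all}
For each $x\in F_O$ there is $w_x\in F$, containing $v$, such that $x$ is read along every parse of $w_x$ of type $O$.
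\end{Lemma}

\begin{proof}
Choose $w\in F$ containing $v$ so as to maximize the number of parses of type $O$ along which $x$ is read. This number lies between $1$ and $|O|$. Let $\beta$ be one of these parses, and suppose that $x$ is not read along a parse $\alpha$ of type $O$. Since $\Sigma(w)=\Sigma(v)$, there is a word $wuw\in F$ in which one parse restricts to $\alpha$ in the prefix $w$ and to $\beta$ in the suffix $w$. Then $x$ is read along the extension of $\alpha$, and also along the extensions of all parses of the prefix along which it was already read. This contradicts the choice of $w$.
\end{proof}

\begin{Lemma}\label{l:only}
For each orbit $O$ there is a nonempty word $x_O\in F_O$ that belongs to no $F_{O'}$ with $O'\neq O$.
\end{Lemma}

\begin{proof}
Take a parse of type $O$ of a word $vuvu'v\in F$. By Lemma~\ref{l:parses}, it has a position in the first $v$ and one in the last. Let $x_O$ be the factor between them. It contains $v$, and its endpoints lie in a parse of type $O$. So every parse along which $x_O$ is read has type~$O$.
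\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Each $x\in F\cap X^*$ is read along a parse of some $xuv\in F$. Hence $F\cap X^*=\bigcup_OF_O$.

Let $x,y\in F_O$, and take $w_xuw_y\in F$. Along any of its parses of type $O$ one reads $x$ and later $y$. Thus $xzy\in F_O$ for some $z\in X^*$, and $F_O$ is recurrent over $X$.

Let $L\subseteq F\cap X^*$ be recurrent over $X$. If there were a word $y_O\in L\setminus F_O$ for each $O$, then a word of $L$ having all the $y_O$ as factors over $X$ would belong to no $F_O$. So $L$ is contained in some $F_O$. By Lemma~\ref{l:only}, the sets $F_O$ are pairwise incomparable. They are therefore exactly the components.

Finally, suppose that $F$ is uniformly recurrent, and let $x\in F_O$. Every sufficiently long $y\in F_O$ contains $w_x$. The parse of $y$ containing its endpoints has type $O$, so $x$ is read along it. This means that $y\in X^*xX^*$.
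\end{proof}

\section{Proof of Theorem~\ref{t:graphs}}\label{s:graphs}

\begin{proof}[Proof of Theorem~\ref{t:graphs}]
Let $X$ be a finite $F$-complete bifix code. Choose a tight word $v$, and $m$ such that $v$ occurs in all words of $F\cap A^m$. Assign to each left vertex of $\Cl E_m(F)$ the type of the parse containing its last position, and to each right vertex the type of the parse containing its first position. Adjacent vertices $u,u'$ receive the same type, namely that of the parse of $uu'$ containing the middle position. Every type is assigned, as one sees by extending $v$ by $m$ letters on each side. By Theorem~\ref{t:main}, the graph $\Cl E_m(F)$ has at least as many connected components as $F\cap X^*$ has components.

Conversely, fix $m$, and call the connected components of $\Cl E_m(F)$ \emph{colors}. For $x$ in the subshift of $F$, give the position $i\in\ZZ$ the color of the edge $(x_{[i-m,i)},x_{[i,i+m)})$. Either of these two blocks determines the color. So all positions of a word of $F$ of length at least $2m$ have colors that do not depend on where the word occurs.

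Let $X$ be the set of words of $F$, of length at least $2m$, whose two endpoints have the same color, and in which exactly $2m+1$ positions have that color. This count shows that no word of $X$ is a proper prefix or suffix of another. By uniform recurrence, each color occurs in all points $x$ with uniformly bounded gaps. Hence $X$ is finite, and at each position of each $x$ a word of $X$ starts and a word of $X$ ends. It follows that $X$ is an $F$-complete bifix code.

Give each element of $X$ the color of its endpoints. All colors occur, and in a word of $F\cap X^*$ all letters from $X$ have the same color. Each component thus uses a single color, so there are at least as many components as colors.
\end{proof}

\section{The Sch\"utzenberger group under eventual conjugacy}

\subsection{The finitely generated case}

We first explain why a new argument is needed.

\begin{Rmk}\label{r:error}
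For a maximal subgroup $H$ of $J_A(F)$, let $H(n)$ be the kernel of the homomorphism $H\to\ZZ/n\ZZ$ given by length modulo $n$. The proof of \cite[Theorem 10.10]{Costa} rests on Lemma 10.9 there. For suitable coprime $m,n$, that lemma asserts that the map $(u,x)\mapsto ux$, on a semidirect product of $H(m)$ and $H(n)$, has all pairs of elements of $H(mn)$ in its kernel. In fact the kernel consists only of the pairs $(u,u^{-1})$ with $u\in H(mn)$.
\end{Rmk}

\begin{Thm}\label{t:fg}
Let $\Cl S$ and $\Cl T$ be irreducible subshifts such that $\Cl S^p$ and $\Cl T^p$ are flow equivalent for infinitely many primes $p$. If $G(\Cl S)$ is finitely generated, then $G(\Cl S)\cong G(\Cl T)$.
\end{Thm}

The group $G(\Cl S)$ is finitely generated if $\Cl S$ is minimal of finite topological rank \cite[Theorem 11.9]{ACG1}. By \cite[Theorem 5.5]{DDMP}, this includes the minimal subshifts with $\liminf p_{\Cl S}(n)/n<\infty$.

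We use the following part of \cite[Proposition 6.2]{Costa}, which is independent of the lemma discussed above. If $F$ is recurrent and $X$ is a finite $F$-complete bifix code, then the maximal subgroups of $\F X$ made of $\J$-minimal elements of $\overline{F\cap X^*}$ are the groups $H\cap\F X$, with $H$ a maximal subgroup of $J_A(F)$. Here $\F X$ is identified with the closure of $X^*$ in $\F A$.

\begin{Lemma}\label{l:power}
Let $\Cl S$ be irreducible, and let $\Cl C$ be a maximal irreducible subshift of $\Cl S^n$. Then $G(\Cl C)$ is isomorphic to an open normal subgroup of $G(\Cl S)$ of index dividing $n$.
\end{Lemma}

\begin{proof}
Let $F$ be the language of $\Cl S$, and let $X=F\cap A^n$. The language of $\Cl C$ is a component $F_O$. Suppose that $u\in J_X(F_O)$ is a factor, in $\F X$, of an element $u'$ of $\overline{F\cap X^*}=\bigcup_{O'}\overline{F_{O'}}$. Then the word $x_O$ of Lemma~\ref{l:only} is a factor of $u'$ in $\F X$. By (P3), this forces $u'\in\overline{F_O}$, and so $u'\in J_X(F_O)$. Thus $u$ is $\J$-minimal in $\overline{F\cap X^*}$. By the quoted result, $G(\Cl C)\cong H\cap\F X=H(n)$ for some maximal subgroup $H$ of $J_A(F)$.
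\end{proof}

For a finite group $Q$, let $\nu_Q(H)$ be the number of open normal subgroups $U$ of the profinite group $H$ with $H/U\cong Q$. It is finite if $H$ is finitely generated.

\begin{Lemma}\label{l:count}
Let $H$ be a finitely generated profinite group, and let $N$ be an open normal subgroup of prime index $p$. If $p$ does not divide $|Q|\,|\mathrm{Aut}(Q)|$, then $\nu_Q(N)\equiv\nu_Q(H)\pmod p$.
\end{Lemma}

\begin{proof}
The group $H/N$ acts by conjugation on the finite set of subgroups counted by $\nu_Q(N)$. It suffices to show that there are $\nu_Q(H)$ fixed points. If $H/U\cong Q$, then $UN=H$, so $U\cap N$ is a fixed point. Conversely, let $V$ be a fixed point. A Sylow $p$-subgroup $C$ of $H/V$ has order $p$ and centralizes $N/V\cong Q$, so $H/V=(N/V)\times C$. The preimage of $C$ is the only open normal subgroup $U$ with $H/U\cong Q$ and $U\cap N=V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fg}]
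A flow equivalence between $\Cl S^p$ and $\Cl T^p$ induces a bijection between their subshifts that preserves inclusion, irreducibility and flow equivalence classes. Maximal irreducible subshifts exist by Theorem~\ref{t:main}. By Lemma~\ref{l:power} and Theorem~\ref{t:flow}, the groups $G(\Cl S)$ and $G(\Cl T)$ therefore have isomorphic open normal subgroups, each of index $1$ or $p$. In particular, $G(\Cl T)$ is finitely generated.

For each finite group $Q$, Lemma~\ref{l:count} shows that $\nu_Q(G(\Cl S))$ and $\nu_Q(G(\Cl T))$ are congruent modulo infinitely many primes, and so they are equal. Finitely generated profinite groups with the same finite quotients are isomorphic \cite[Section 3.2]{RZ}.
\end{proof}

\subsection{Failure of invariance in general}

The rest of the paper is devoted to the following theorem. Quotients of profinite groups are always continuous, and finite groups are taken up to isomorphism.

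\begin{Thm}\label{t:counter}
Let $\Cl Q_0,\Cl Q_1,\dots$ be arbitrary sets of nonabelian finite simple groups, and let $f$ be a function with $f(n)/n\to\infty$. There are minimal subshifts $\Cl S_0,\Cl S_1,\dots$ such that, for all $i$ and $j$:
\begin{enumerate}
\item $\Cl S_i^n$ and $\Cl S_j^n$ are conjugate for every $n\geq2$;
\item the nonabelian finite simple quotients of $G(\Cl S_j)$ are exactly the members of $\Cl Q_j$;
\item $\liminf_n p_{\Cl S_j}(n)/f(n)=0$.
\end{enumerate}
\end{Thm}

Choosing the sets $\Cl Q_j$ distinct and applying Theorem~\ref{t:flow}, we obtain the next consequence.

\begin{Cor}
There are infinitely many eventually conjugate minimal subshifts with pairwise nonisomorphic Sch\"utzenberger groups. No two of them are flow equivalent.
\end{Cor}

The subshifts will be given by nonconjugate elements of a single group of homeomorphisms, all of whose proper powers are conjugate. Enlarging the symmetries of a subshift step by step is in the spirit of constructions in \cite{BLR}. Nonisomorphic measure-preserving systems with isomorphic proper powers go back to Rudolph~\cite{Rudolph}.

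We need a dynamical description of the finite quotients of $G(\Cl S)$. It is a variant of the description of $G(\Cl S)$ by Rauzy graphs due to Almeida and Costa \cite{AC}, and we include a direct proof. Given a finite group $Q$ and a continuous map $\xi\colon\Cl S\to Q$, the corresponding \emph{$Q$-extension} of $\Cl S$ is the homeomorphism $(x,q)\mapsto(\sigma x,q\,\xi(x))$ of $\Cl S\times Q$. If a continuous self-map of a compact space commutes with a free action of $Q$, and the quotient system is $\Cl S$, then it is conjugate to a $Q$-extension. Indeed, the quotient map has a continuous section, because $\Cl S$ is zero-dimensional.

\begin{Lemma}\label{l:skew}
Let $\Cl S$ be a minimal subshift. A finite group $Q$ is a quotient of $G(\Cl S)$ if and only if $\Cl S$ has a minimal $Q$-extension.
\end{Lemma}

\begin{proof}
Let $F$ be the language of $\Cl S$, and let $H$ be a maximal subgroup of $J=J_A(F)$, with identity~$e$.

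Suppose that $\xi$ defines a minimal extension. By Theorem~\ref{t:flow}, we may pass to a higher block presentation and assume that $\xi(x)=\varphi(x_0)$ for a continuous homomorphism $\varphi\colon\F A\to Q$. Let $q\in Q$, and take words $w_n\in F$ converging to $e$. By minimality, there are words $w_nu_nw_n\in F$ with $\varphi(w_nu_n)=q$. If $u$ is an accumulation point of $(u_n)$, then $eue\in H$ by \eqref{eq:H}, and $\varphi(eue)=q$. Thus $\varphi(H)=Q$.

For the converse, let $R$ be the $\R$-class of $e$, and consider the compact space
\[
W=\{(u,x)\in R\times\Cl S\mid x_{[-n,0)}\text{ is a suffix of $u$ for all }n\}.
\]
For $x\in\Cl S$, an accumulation point of the words $x_{[-n,0)}$ lies in $J$. By stability, its $\Cl L$-class is the set of elements of $J$ having all these words as suffixes. By Green's lemma, $H$ therefore acts freely on $W$ by left multiplication, with quotient $\Cl S$. By (P4) and stability, the formula $T(u,x)=(ux_0,\sigma x)$ defines a continuous self-map of $W$. It commutes with $H$.

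We show that all forward orbits of $T$ are dense. Take $(u,x),(v,y)\in W$ and $m\geq1$. Let $z$ be an accumulation point of the words $x_{[0,n)}$. Then $uz\in R$, so $v=uzw$ for some $w$. The pseudoword $zw\,y_{[0,m)}$ is an infinite factor of $v\,y_{[0,m)}\in R$, so it lies in $J$. By stability, it is a prefix of $z$. By (P2), there are integers $n_i$ with $x_{[0,n_i)}\to zw$ and $x_{[n_i,n_i+m)}=y_{[0,m)}$. The first coordinate of $T^{n_i}(u,x)$ tends to $v$. Consequently, for large $i$, its second coordinate agrees with $y$ on $[-m,m)$. This proves density.

If $H/N\cong Q$, then the quotient of $W$ by $N$ is a minimal $Q$-extension of $\Cl S$.
\end{proof}

\subsection{A group with many roots}

A \emph{graded group} is a group $E$ with a homomorphism $\deg$ onto $\ZZ$. We denote its kernel by $E^0$, and call $E$ \emph{narrow} if $E^0$ is finite.

\begin{Lemma}\label{l:group}
There are a graded group $\Gamma$, which is the union of a chain $\Gamma_0\subseteq\Gamma_1\subseteq\cdots$ of narrow subgroups, and pairwise nonconjugate elements $s_0,s_1,\dots$ of $\Gamma$, of degree one and with $s_j\in\Gamma_j$, such that $s_i^n$ and $s_j^n$ are conjugate for all $i,j$ and all $n\geq2$.
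\end{Lemma}

\begin{proof}
We first obtain two such elements. We define groups $\Delta_k=\ZZ\times\Sym(U_k)\times\Sym(V_k)$, graded by the first coordinate, with $U_k$ and $V_k$ finite sets. Start with $U_0=V_0=\{1,2\}$ and
\[
s=(1,\mathrm{id},(1\,2)),\qquad t=(1,(1\,2),\mathrm{id}).
\]
Given $\Delta_k$, let $p$ be the $(k+1)$-th prime. Let $\Delta_k$ act trivially on a set $D$ of size $p$, and by adding the degree on $\ZZ/p\ZZ$. Put
\[
U_{k+1}=(U_k\times D)\sqcup(V_k\times\ZZ/p\ZZ),\qquad
V_{k+1}=(V_k\times D)\sqcup(U_k\times\ZZ/p\ZZ).
\]
The degree and the diagonal actions embed $\Delta_k$ in $\Delta_{k+1}$. Let $\Delta$ be the union of these groups.

Let $\delta_k(n)$ be the number of fixed points of $s^n$ in $U_k$, minus that of $t^n$. By induction, the corresponding difference for $V_k$ is $-\delta_k(n)$, and
\[
\delta_{k+1}(n)=\begin{cases}0&\text{if }p\mid n,\\ p\,\delta_k(n)&\text{otherwise.}\end{cases}
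\]
Since $\delta_0(1)=2$, no $\delta_k(1)$ vanishes, and so $s$ and $t$ are not conjugate in $\Delta$. On the other hand, the numbers of fixed points of the powers of a permutation determine its cycle type. Hence $s^p$ and $t^p$ are conjugate in $\Delta_{k+1}$, by an element that we may take of degree zero. As this happens for every prime, $s^n$ and $t^n$ are conjugate under $\Delta^0$ for all $n\geq2$.

Now let $\Gamma_k$ be the group of sequences $(g_i)_{i\geq0}$ in $\Delta_k$ whose terms have a common degree $n$ and satisfy $g_i=s^n$ for $i>k$. Let $s_j$ have $t$ in place $j$ and $s$ elsewhere. Looking at place $j$, we see that $s_j$ is conjugate to no other $s_i$. For $n\geq2$, conjugation in place $j$ alone takes $s_j^n$ to $(s^n,s^n,\dots)$.
\end{proof}

Let $\Omega$ be the disjoint union of one copy of the $\Gamma$-set $\Gamma/\langle s_j\rangle$ for each pair $(j,Q)$ with $Q\in\Cl Q_j$. For $\omega$ in that copy, put $Q_\omega=Q$. Comparing degrees, $s_j$ fixes a point of $\Gamma/\langle s_i\rangle$ only if it is conjugate to $s_i$. Therefore
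\begin{equation}\label{eq:fix}
Q\in\Cl Q_j\iff s_j\text{ fixes some $\omega\in\Omega$ with }Q_\omega\cong Q.
\end{equation}
The set $\Omega$ is countable. Its $\Gamma_k$-orbits are finite, each lying in a copy of some $\Gamma_l/\langle s_j\rangle$. So $\Omega$ is an increasing union of finite sets $\Omega_k$, with $\Omega_k$ invariant under $\Gamma_k$. Put
\[
B=\prod_{\omega\in\Omega}Q_\omega,\qquad B_k=\prod_{\omega\in\Omega_k}Q_\omega,\qquad E_k=B_k\rtimes\Gamma_k,
\]
where $\Gamma_k$ permutes the factors. The group $E_k$ is narrow, with the grading of $\Gamma_k$. Consider the subgroup $E_k'=B_{k+1}\rtimes\Gamma_k$ of $E_{k+1}$. Forgetting the coordinates outside $\Omega_k$ gives an onto homomorphism $\rho_k\colon E_k'\to E_k$.

\subsection{Construction of the subshifts}

Let $E$ be a narrow group, and let $\lambda$ be a homomorphism onto $E$ from the free group $FG(C)$ on a finite alphabet $C$, such that the images of the letters have positive degree. The Cayley graph $\Cay(E)$ has an edge labeled $c$ from $g$ to $g\lambda(c)$. A \emph{line} is a bi-infinite directed path in it, with no distinguished origin. An edge is \emph{central} if it goes from degree $\leq0$ to degree $>0$.

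There are finitely many central edges, and each line has exactly one. A line is determined by that edge and by the sequence of its labels, indexed from it. This makes the set $\Lambda(E)$ of lines a compact space, on which $E$ acts by left translations.

Let $t\in E$ have degree one. Subdivide each edge labeled $c$ into $\deg\lambda(c)$ unit edges, and take the quotient by $\langle t\rangle$. The result is a finite graph. Recording, for each $n\in\ZZ$, the class of the unit edge of a line between degrees $n$ and $n+1$ is a conjugacy from $(\Lambda(E),t^{-1})$ onto the edge shift of that graph.

We shall choose integers $1=L_0<L_1<\cdots$. Let $C_k$ be the set of elements of $E_k$ of degree $L_k$ or $L_k+1$. It generates $E_k$, and its size $2|E_k^0|$ does not depend on $L_k$. Viewing $C_k$ as an alphabet, we get onto homomorphisms $\lambda_k\colon FG(C_k)\to E_k$ and $\bar\lambda_k\colon FG(C_k)\to\Gamma_k$. They define the Cayley graphs of $E_k$ and $\Gamma_k$ used below.

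Suppose that $L_k$ has been chosen. We fix the following data.

\begin{itemize}
\item Let $N_k$ be the intersection of the subgroups of $FG(C_k)$ of index at most $(k+1)|\Gamma_k^0|$. It is normal of finite index. Let $\mu_k$ be the projection of $FG(C_k)$ onto $\tilde E_k=FG(C_k)/(N_k\cap\ker\lambda_k)$. The map $\tilde E_k\to E_k$ has finite kernel, so $\tilde E_k$ is narrow.
\item The subgroups of $\tilde E_k$ mapping onto $E_k$ have bounded index. Let $M_k$ be a minimal one. Then
\begin{equation}\label{eq:nil}
\text{the kernel of $M_k\to E_k$ is nilpotent.}
\end{equation}
Indeed, by the Frattini argument, the normalizer in $M_k$ of a Sylow subgroup of this finite kernel maps onto $E_k$, and so equals $M_k$.
\item For $j\leq k$, the finite graph $\langle s_j\rangle\backslash\Cay(E_k)$ is strongly connected. Choose $z_k\in C_k^*$ such that, in each of these graphs, every path labeled $z_k$ uses all edges. Such a word is built by appending a suitable piece for each graph and each starting vertex in turn.
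\item Choose a set $R_k\subseteq\Gamma_{k+1}^0$, containing $1$, such that $\Gamma_{k+1}=\bigsqcup_{r\in R_k}\Gamma_kr$. Then also $E_{k+1}=\bigsqcup_{r\in R_k}E_k'r$.
\end{itemize}

For $(r,c)\in R_k\times C_{k+1}$, write $r\lambda_{k+1}(c)=g(r,c)\,r'$ with $g(r,c)\in E_k'$ and $r'\in R_k$.

\begin{Lemma}\label{l:words}
If $L_{k+1}$ is large enough, there are distinct words $\tau_k(r,c)\in C_k^+$, for $(r,c)\in R_k\times C_{k+1}$, such that:
\begin{enumerate}
\item $\mu_k(\tau_k(r,c))\in M_k$ and $\lambda_k(\tau_k(r,c))=\rho_k(g(r,c))$;
\item they all contain $z_k$, have the same first letter, and have the same last letter;
\item a bi-infinite word has at most one factorization into these words.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take distinct letters $a,b\in C_k$. The set of cosets $\tilde E_k/\langle\mu_k(a)\rangle$ is finite, so the monoid $C_k^*$ acts transitively on it. Hence there is a finite set $\Phi\subseteq C_k^*$ such that every element of $\tilde E_k$ has the form $\mu_k(ya^n)$, with $y\in\Phi$ and $n\in\ZZ$. If the degree of the element is large, then $n\geq1$. Take $\ell>|z_k|+\max_{y\in\Phi}|y|$.

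The number of pairs $(r,c)$ does not depend on $L_{k+1}$. For the $i$-th pair, lift $\rho_k(g(r,c))$ to an element of $M_k$. It has degree at least $L_{k+1}$. So, if $L_{k+1}$ is large, it is the image under $\mu_k$ of a word
\[
\tau_k(r,c)=b^{\ell+i}\,a\,z_k\,y\,a^n,\qquad y\in\Phi,\ n\geq1.
\]
In a concatenation of such words, the maximal runs of $b$ of length at least $\ell$ mark the beginnings of the words, and their lengths identify the pairs.
\end{proof}

We choose $L_{k+1}>L_k$ as in the lemma, and so large that
\begin{equation}\label{eq:L}
f(L_{k+1})\geq(k+1)\,|\Gamma_{k+1}^0|\,|C_{k+1}|^2\,(L_{k+1}+1).
\end{equation}

Define a map $\theta_k$ from $\Cay(E_{k+1})$ to $\Cay(E_k)$ as follows. For $g\in E_k'$ and $r\in R_k$, the vertex $gr$ goes to $\rho_k(g)$. The edge labeled $c$ leaving $gr$ goes to the path labeled $\tau_k(r,c)$ leaving $\rho_k(g)$. The endpoints match by Lemma~\ref{l:words}(1), and degrees of vertices are preserved. We get a continuous map $\theta_k\colon\Lambda(E_{k+1})\to\Lambda(E_k)$, with $\theta_k(gy)=\rho_k(g)\theta_k(y)$ for $g\in E_k'$.

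Dividing by $B_{k+1}$ and $B_k$ gives a $\Gamma_k$-equivariant map $\bar\theta_k$ from $\Cay(\Gamma_{k+1})$ to $\Cay(\Gamma_k)$. It is injective on lines. Indeed, by Lemma~\ref{l:words}(3), the image of a line determines its cutting vertices $\gamma$ and the pairs $(r,c)$, and thus the original vertices $\gamma r$ and labels $c$.

Consider the nonempty compact spaces
\[
\Cl Y=\varprojlim\Lambda(E_k),\qquad\Cl X=\varprojlim\Lambda(\Gamma_k).
\]
Each $\Gamma_j$ acts compatibly on all levels $k\geq j$, and $B$ acts on level $k$ through $B_k$. So $\Gamma$ acts on $\Cl X$, and $B\rtimes\Gamma$ acts on $\Cl Y$. Since $B_k$ acts freely on $\Lambda(E_k)$ with quotient $\Lambda(\Gamma_k)$, the compact group $B$ acts freely on $\Cl Y$ with quotient $\Cl X$.

The projection $\Cl X\to\Lambda(\Gamma_j)$ is injective. It therefore identifies $(\Cl X,s_j^{-1})$ with a subshift of the edge shift conjugate to $(\Lambda(\Gamma_j),s_j^{-1})$. \emph{We let $\Cl S_j$ be this subshift.}

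\subsection{Proof of Theorem~\ref{t:counter}}

A \emph{cylinder of level $k$}, in $\Cl X$ or in $\Cl Y$, is the set of points whose line of level $k$ has a given central edge.

\begin{Lemma}\label{l:minimal}
The partitions into cylinders of level $k$ become finer as $k$ grows, and they generate the topology. Each $s_j$ acts minimally on $\Cl Y$, and hence on $\Cl X$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{l:words}(2), the central edge of level $k+1$ determines the central edge of level $k$ together with its two neighbors. It thus determines the lines of all levels up to $k$, between the degrees $-L_k$ and $L_k$. This proves the first assertion.

For $k\geq j$, the line of level $k$ of any point of $\Cl Y$ contains a path labeled $z_k$. So it contains a $\langle s_j\rangle$-translate of each edge of $\Cay(E_k)$. Hence every $s_j$-orbit meets every cylinder of level $k$.
\end{proof}

In particular, all cylinders are nonempty.

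\begin{Prop}\label{p:quotients}
Let $Q$ be a nonabelian finite simple group. Then $\Cl S_j$ has a minimal $Q$-extension if and only if $Q\in\Cl Q_j$.
\end{Prop}

\begin{proof}
Put $t=s_j$. If $Q\in\Cl Q_j$, then $t$ fixes some $\omega$ with $Q_\omega=Q$. The kernel of $B\to Q_\omega$ is normalized by $t$. On the quotient of $\Cl Y$ by this kernel, $t^{-1}$ acts minimally and commutes with a free action of $Q$, whose quotient is $\Cl X$. This is a minimal $Q$-extension of $\Cl S_j$.

Conversely, let $\xi\colon\Cl X\to Q$ define a minimal extension of $(\Cl X,t^{-1})$. Take $k\geq\max\{j,|Q|\}$ such that $\xi$ is constant on the cylinders of level $k$, and regard $\xi$ as a function on the central edges of $\Cay(\Gamma_k)$. To an edge $\alpha$ of this graph, going from degree $d$ to degree $d'$, give the weight
\[
\xi(t^{-d}\alpha)\,\xi(t^{-d-1}\alpha)\cdots\xi(t^{-d'+1}\alpha).
\]
Weights are invariant under $t$. An edge traversed backwards gets the inverse weight.

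For $l\geq k$, let $P_l=\bar\lambda_l^{-1}(\langle t\rangle)$, a subgroup of index $|\Gamma_l^0|$ of $FG(C_l)$. For $w\in P_k$, let $\kappa(w)$ be the product of the weights along the path labeled $w$ starting at $1$. By invariance, $\kappa\colon P_k\to Q$ is a homomorphism. Its kernel has index at most $|Q|\,|\Gamma_k^0|$ in $FG(C_k)$, whence
\begin{equation}\label{eq:ker}
\ker\mu_k\subseteq N_k\subseteq\ker\kappa.
\end{equation}

The map $\bar\theta_k$ fixes the vertices $t^n$ and commutes with $t$. So it induces a homomorphism $\tau\colon P_{k+1}\to P_k$, which sends the label of a path starting at $1$ to the label of its image. Each $\tau(w)$ is a product of words $\tau_k(r,c)^{\pm1}$. By Lemma~\ref{l:words}(1), the group $K=\mu_k(\tau(P_{k+1}))$ is thus contained in $M_k$.

Applying $\theta_k$ to the path labeled $w$ starting at $1$ in $\Cay(E_{k+1})$, we get $\lambda_k(\tau(w))=\rho_k(\lambda_{k+1}(w))$ for $w\in P_{k+1}$. As $\lambda_{k+1}(P_{k+1})=B_{k+1}\rtimes\langle t\rangle$, the group $K$ maps onto $B_k\rtimes\langle t\rangle$. The kernel of this map is nilpotent, by~\eqref{eq:nil}.

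We claim that $\kappa\circ\tau$ is onto. Let $V$ be the nonempty clopen set of points of $\Cl X$ whose line of level $k+1$ passes through $1$. Take $x\in V$ and $q\in Q$. As the extension is minimal, there is $n>0$ such that
\[
t^{-n}x\in V\quad\text{and}\quad\xi(x)\,\xi(t^{-1}x)\cdots\xi(t^{-n+1}x)=q.
\]
The line of level $k+1$ of $x$ then passes through $1$ and $t^n$. Let $w\in P_{k+1}$ be its label between these vertices. The line of level $k$ of $x$ has label $\tau(w)$ between $1$ and $t^n$. By the definition of the weights, $\kappa(\tau(w))=q$, proving the claim.

By \eqref{eq:ker}, $\kappa$ induces a homomorphism from $K$ onto $Q$. Since $Q$ has no nontrivial nilpotent normal subgroup, this factors through an onto homomorphism $\chi\colon B_k\rtimes\langle t\rangle\to Q$. The subgroup $\chi(B_k)$ is normal with cyclic quotient, so it equals $Q$. The subgroups $\chi(Q_\omega)$, for $\omega\in\Omega_k$, are then normal in $Q$, generate $Q$, and commute with each other. Hence exactly one of them is nontrivial, and for that $\omega$ we have $Q_\omega\cong Q$. As $\chi(Q_{t\omega})$ is conjugate to $\chi(Q_\omega)$, we also have $t\omega=\omega$. By \eqref{eq:fix}, $Q\in\Cl Q_j$.
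\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
The subshifts $\Cl S_j$ are minimal by Lemma~\ref{l:minimal}. For $n\geq2$, an element of $\Gamma$ conjugating $s_i^n$ to $s_j^n$ acts on $\Cl X$ as a conjugacy from $(\Cl X,s_i^{-n})$ to $(\Cl X,s_j^{-n})$. This gives~(1). Proposition~\ref{p:quotients} and Lemma~\ref{l:skew} give~(2).

For $k>j$, a block of $\Cl S_j$ of length $L_k$ is determined by two consecutive edges of $\Cay(\Gamma_k)$, taken modulo $\langle s_j\rangle$, and a starting place inside the first one. By \eqref{eq:L},
\[
p_{\Cl S_j}(L_k)\leq|\Gamma_k^0|\,|C_k|^2\,(L_k+1)\leq f(L_k)/k,
\]
which gives~(3).
\end{proof}

\end{document}
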